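\documentclass[runningheads,a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,xspace}

\newcommand{\UD}{\textsc{Upper Domination}\xspace}
\newcommand{\CUD}{\textsc{Co-Upper Domination}\xspace}
\newcommand{\MIS}{\textsc{Maximum Independent Set}\xspace}
\newcommand{\MVC}{\textsc{Minimum Vertex Cover}\xspace}
\newcommand{\CL}{\textsc{Clique}\xspace}
\newenvironment{prf}{\begin{proof}}{\qed\end{proof}}

\title{The Approximability Threshold of\\ Upper Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The largest size $\Gamma(G)$ of a minimal dominating set in a graph of order $n$ is known to be hard to approximate within $n^{1-\varepsilon}$. We determine the exact order of the best ratio. For every $\varepsilon>0$, ratio $\varepsilon n/\log n$ can be reached in polynomial time. Ratio $o(n/\log n)$ cannot, even on co-bipartite graphs, unless \CL has a randomised fixed-parameter algorithm. We also obtain conditionally tight bounds for graphs of maximum degree $\Delta$, where the best ratio is $\Theta(\Delta)$, and for the complementary minimisation problem, where it is $2$.
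\end{abstract}

\section{Introduction}

In the domination chain
$$\mathrm{ir}(G)\le\gamma(G)\le i(G)\le\alpha(G)\le\Gamma(G)\le\mathrm{IR}(G)$$
(see \cite{HHS}), the upper domination number $\Gamma(G)$ comes right after the independence number $\alpha(G)$. Bazgan \emph{et al.} \cite{Baz15,Baz18} transferred the $n^{1-\varepsilon}$ inapproximability of $\alpha$ to $\Gamma$. Here we locate the approximability of $\Gamma$ exactly, at $n/\log n$. Since $\alpha$ can be approximated within $O(n(\log\log n)^2/\log^3n)$ \cite{Fei}, this makes $\Gamma$ strictly the harder parameter, and the proof needs a different source of hardness.

\paragraph{Basic notions.}
Graphs are simple and undirected, $N[v]$ is the closed neighbourhood of $v$, and logarithms are binary. We write $[m]=\{1,\dots,m\}$. A graph is \emph{co-bipartite} if two cliques cover its vertices, and \emph{$K_k$-free} if it has no clique on $k$ vertices. It is \emph{$d$-sparse} if all its non-empty subgraphs have average degree at most $d$.

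A set $D$ is \emph{dominating} if it meets every closed neighbourhood. A \emph{private neighbour} of $v\in D$ is a vertex $u$ with $N[u]\cap D=\{v\}$. A dominating set is inclusion-minimal exactly when each of its vertices has a private neighbour. Similarly, a hitting set $Y$ of a hypergraph is minimal exactly when each $v\in Y$ has a \emph{private hyperedge} $E$, meaning that $E\cap Y=\{v\}$. Hyperedges may be repeated or empty.

\paragraph{Our combinatorial problems.}
We consider the following optimisation problems.

\smallskip\noindent
\fbox{\begin{minipage}{.46\textwidth}
\UD\\
{\bf Input:} A graph $G=(V,E)$.\\
{\bf Task:} Find a minimal dominating set $D$ that maximises $|D|$.
\end{minipage}}\hfill
\fbox{\begin{minipage}{.46\textwidth}
\CUD\\
{\bf Input:} A graph $G=(V,E)$.\\
{\bf Task:} Find a minimal dominating set $D$ that minimises $|V\setminus D|$.
\end{minipage}}

\paragraph{Parameterised Complexity.}
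Our terminology follows \cite{DF}. The main lower bound uses the randomised form of the assumption FPT $\ne$ W[1]:
\begin{quote}
(H)\quad There is no computable $f$ and no bounded-error randomised algorithm that decides in time $f(k)\nu^{O(1)}$ whether a graph of order $\nu$ contains $K_k$.
\end{quote}
As usual in this area, $o(\cdot)$ and $\omega(\cdot)$ are meant effectively: the larger function exceeds the smaller one by at least a computable, non-decreasing, unbounded factor.

\paragraph{Approximation.}
An $r$-approximation returns a feasible solution whose value is within a factor $r\ge1$ of the optimum. A randomised one has to reach this factor with probability at least $2/3$. The $O^*$-notation hides polynomial factors.

Bazgan \emph{et al.} \cite{Baz15} proved that \UD is W[1]-hard and that it has no $n^{1-\varepsilon}$-approximation unless P${}={}$NP. For maximum degree $\Delta$ they gave a ratio of about $0.6\Delta$ and proved APX-hardness. For \CUD they gave ratio $4$ and asked whether it can be improved. Their parameterised lower bound was sharpened in \cite{ABCS,DLP} and, for hypergraphs, by Mary \cite{Mar}. Dublois, Lampis and Paschos \cite{DLP} found an $r$-approximation running in time $n^{O(n/r)}$, together with a lower bound derived from the corresponding trade-off for \MIS. In polynomial time, their algorithm gives only a ratio linear in $n$.

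\paragraph{Main results.}
(1) \UD has an $r$-approximation running in time $O^*(2^{n/r})$, and hence a polynomial-time $\varepsilon n/\log n$-approximation for each $\varepsilon>0$.
(2) Under (H), it has no polynomial-time $o(n/\log n)$-approximation. This is our main theorem (Theorem~\ref{thm:main}).
(3) More generally, for every $q=\omega(1)$, the promise $\Gamma(G)\ge n/q$ lets us find solutions of size of order $\log n/\log q$ in polynomial time, and under (H) of no larger order (Theorem~\ref{thm:range}).
(4) Some parameterised assumption is needed in (2), because the conclusion fails if FPT${}={}$W[3].
(5) \CUD has a $2$-approximation, and any smaller constant would also beat the factor $2$ for \MVC.
(6) For large maximum degree $\Delta$, \UD has no $\Delta/400$-approximation unless NP${}\subseteq{}$BPP.

The proofs that are not given in the main text appear in full in the appendix.

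\section{On the structure of minimal dominating sets}

It is NP-hard to decide whether a vertex set extends to a minimal dominating set \cite{Baz15}. This obstacle disappears if one specifies private neighbours instead. For $S\subseteq V$ put
$$X(S)=\{v\in V: |N[v]\cap S|\le1\},$$
and call $S$ \emph{admissible} if $X(S)$ is dominating. The next lemma is the graph case of a criterion of Berge and Duchet \cite{BD}; see also \cite{Sch}.

\begin{lemma}\label{lem:adm}
From an admissible set $S$, one can compute in polynomial time a minimal dominating set of size at least $|S|$. Conversely, there is a set of $\Gamma(G)$ vertices all of whose subsets are admissible.
\end{lemma}

\begin{prf}
Delete vertices from $X(S)$ until it is a minimal dominating set. Each remaining vertex dominates at most one vertex of $S$, so at least $|S|$ vertices remain. For the converse, take a minimal dominating set $D$ of size $\Gamma(G)$ and choose one private neighbour for each of its vertices. These neighbours are distinct, and $D\subseteq X(S)$ for every set $S$ of them.
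\end{prf}

For lower bounds we work with hypergraphs and use the following construction from \cite{Baz15}.

\begin{lemma}\label{lem:cobip}
Let $\mathcal H$ be a hypergraph with at least one hyperedge, and let $n$ exceed its total number of vertices and hyperedges. In time polynomial in $n$ one can build a co-bipartite graph $G$ of order $n$ such that every minimal hitting set of $\mathcal H$ is a minimal dominating set of $G$, and every other minimal dominating set of $G$ has two vertices.
\end{lemma}

\begin{prf}
Let $B$ be a clique with one vertex per hyperedge. Let $A$ be a clique consisting of the vertices of $\mathcal H$ and of enough filler vertices to reach order $n$. Join each hyperedge to its elements. A subset of $A$ is dominating if and only if it hits all hyperedges. Every dominating set meets $A$, as it has to dominate a filler vertex. Finally, any vertex of $A$ together with any vertex of $B$ dominates $G$.
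\end{prf}

\section{Why are large solutions so hard to find?}

Our reduction rewards a \emph{small} hitting set with a \emph{large} minimal one. Suppose that a hypergraph on a set $U$ either has a hitting set of size $s$, or has none of size $t$. Add a vertex $z$, choose a random colouring $\chi_z\colon U\to[R]$, and add the hyperedges
\begin{equation}\label{eq:reward}
E_{z,y}=\{z\}\cup\{e\in U:\chi_z(e)\notin y\}\qquad(y\subseteq[R],\ |y|=s).
\end{equation}
A subset of $U$ needs the help of $z$ to hit these hyperedges exactly when it receives at most $s$ colours. This always happens for a set of size $s$, and it happens with probability roughly $(s/R)^t$ for a set of size $t$. Indexing hyperedges by hash values in this way is modelled on the padding of Kobayashi, Kurita and Wasa \cite{KKW}, which Mary \cite{Mar} applied to maximum minimal hitting sets.

We add polynomially many such vertices $z$. They form a constant fraction of the instance only if $R$ is constant, and then $t$ has to be \emph{logarithmic} for almost all of them to be useless in the ``no''-case. The gaps for parameterised hitting set obtained in \cite{KLM,Lin} are small powers of a logarithm, which is not enough. We therefore build the hypergraph directly. Its vertices are the edges of a graph, and its hyperedges are complements of $K_k$-free subgraphs, so the edges of a $k$-clique hit them all. Two lemmas ensure that polynomially many of these subgraphs cover all $K_k$-free edge sets of logarithmic size. The first one makes all small subgraphs sparse.

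\begin{lemma}\label{lem:lift}
Let $k\ge3$ and let $G_0$ have order $\nu\ge2$. Define $G_1$ on $V(G_0)\times[\nu]$ by making each pair $\{(u,i),(v,j)\}$ with $uv\in E(G_0)$ an edge independently with probability $\nu^{-1/k}$. With probability at least $1-k\exp(-\nu^{1/k})-2/\nu$,
\begin{enumerate}
\item $G_1$ contains $K_k$ if and only if $G_0$ does, and
\item every subgraph of $G_1$ with at most $\nu^{1/(4k)}$ vertices is $12k$-sparse.
\end{enumerate}
\end{lemma}

The second lemma says that $K_k$-freeness of a sparse graph can be certified by vertex labels of constant \emph{average} length. Labels that describe neighbourhoods were used by H\"aggkvist and Hell \cite{HH} for graphs of bounded maximum degree. Our degrees are unbounded, and we deal with this by using random names and prefixes of varying lengths.

\begin{lemma}\label{lem:sample}
There are a computable function $C\ge1$ and a randomised algorithm with the following property. Given a graph $G_1$ and integers $k\ge3$ and $d,h\ge1$, it outputs a $K_k$-free subgraph $\Phi$ of $G_1$ such that
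$$\Pr[H\subseteq\Phi]\ge2^{-C(d)h}$$
for every $d$-sparse $K_k$-free subgraph $H$ of $G_1$ with at most $h$ vertices. Its running time is $f(k,d)(|V(G_1)|+h)^{O(1)}$ for a computable $f$.
\end{lemma}

\section{General graphs}

\subsection{Parameterised complexity}

Our lower bounds for \UD on general graphs all come from one reduction.

\begin{theorem}\label{thm:gap}
There are a computable function $c$ and a randomised polynomial-time algorithm with the following property. The input consists of an integer $k\ge3$, a graph $G_0$ whose order $\nu$ is a power of $2^k$, and an integer $q$ with $c(k)\le q\le n:=4\nu^4$. The output is a co-bipartite graph $G$ of order $n$ such that, with probability at least $9/10$:
\begin{enumerate}
\item if $G_0$ contains $K_k$, then $\Gamma(G)\ge n/q$;
\item otherwise, $\Gamma(G)\le36k^4\log n/\log q$.
\end{enumerate}
\end{theorem}

\begin{prf}
By the choice of $c(k)$, we may assume that $q$, and hence $\nu$, exceeds any required computable function of $k$.

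\smallskip\noindent\emph{Parameters.} Put
$$L=\log\nu,\quad s=\binom k2,\quad t=\left\lceil\frac{11k^2\log n}{\log q}\right\rceil,\quad a=\left\lceil\frac Lt\right\rceil,\quad R=2^{40a}.$$
Since $q\le n$ and $4L\le\log n\le5L$, we have
$$22s\le t\le\frac{12k^2\log n}{\log q}\le\frac{60k^2L}{\log q}.$$
As $q$ is large, it follows that
\begin{equation}\label{eq:par}
2C(12k)\,t\le L,\qquad 2t\le\nu^{1/(4k)},\qquad L\le at\le2L,\qquad R\ge s^2.
\end{equation}
Moreover,
$$\log(4R^s)\le41as\le\frac{41k^2L}{t}\le\log q.$$
Therefore $\nu^4/R^s=n/(4R^s)\ge n/q\ge1$. This number is a power of two, and thus an integer. Let $Z$ be a set of $\nu^4/R^s$ new elements.

\smallskip\noindent\emph{Construction.}
Draw $G_1$ as in Lemma~\ref{lem:lift}. From now on we condition on $G_1$ and assume that it has both properties stated there. Let $U=E(G_1)$, so that $|U|<\nu^4/2$.

Independently for each $j\in[\nu^4]$, run the algorithm of Lemma~\ref{lem:sample} on $G_1$ with $d=12k$ and $h=2t$. Keep each edge of its output independently with probability $2^{-a}$, and call the resulting $K_k$-free edge set $\Phi_j$. Independently for each $z\in Z$, choose a uniformly random map $\chi_z\colon U\to[R]$.

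The hypergraph $\mathcal H$ has vertex set $U\cup Z$. Its hyperedges are the sets $T_j=U\setminus\Phi_j$ for $j\in[\nu^4]$ and the sets $E_{z,y}$ from (\ref{eq:reward}) for $z\in Z$. Its total number of vertices and hyperedges is at most
$$\nu^4/2+\nu^4+|Z|(1+R^s)\le3.5\,\nu^4<n.$$
Let $G$ be the graph of order $n$ given by Lemma~\ref{lem:cobip}.

\smallskip\noindent\emph{Three likely events.}
\begin{itemize}
\item[(A)] Every $K_k$-free set $H\subseteq U$ with $|H|\le t$ is contained in some $\Phi_j$.
\item[(B)] No set of $9t$ elements of $U$ is contained in $\Phi_j$ for $9t$ different $j$.
\item[(C)] For every $H\subseteq U$ with $|H|=t$, fewer than $t$ elements $z\in Z$ satisfy $|\chi_z(H)|\le s$.
\end{itemize}
A set $H$ as in (A) spans at most $2t$ vertices, so it forms a $12k$-sparse graph. By Lemma~\ref{lem:sample} and (\ref{eq:par}), it lies in a given $\Phi_j$ with probability at least $2^{-2C(12k)t}2^{-at}\ge\nu^{-3}$. There are at most $\nu^{4t}$ such sets. Hence (A) fails with probability at most $\nu^{4t}\exp(-\nu)\le2^{4L^2}\exp(-\nu)$.

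A fixed set of size $9t$ lies in a given $\Phi_j$ with probability at most $2^{-9at}\le\nu^{-9}$. Hence (B) fails with probability at most $\nu^{36t}(\nu^4\nu^{-9})^{9t}=\nu^{-9t}$.

For fixed $z$ and a fixed set $H$ of size $t$,
$$\Pr[\,|\chi_z(H)|\le s\,]\le R^s(s/R)^t\le R^{s-t/2}\le R^{-t/4}\le\nu^{-10}.$$
Hence (C) fails with probability at most $\nu^{4t}(\nu^4\nu^{-10})^t=\nu^{-2t}$.

For large $\nu$, these three probabilities and the failure probability in Lemma~\ref{lem:lift} add up to at most $1/10$. We now assume that (A), (B) and (C) hold.

\smallskip\noindent\emph{The graph $G_0$ contains $K_k$.}
Let $Y_0$ consist of the $s$ edges of a $k$-clique in $G_1$. No $\Phi_j$ contains $Y_0$, so $Y_0\cup Z$ is a hitting set of $\mathcal H$. For $z\in Z$, choose a set $y\supseteq\chi_z(Y_0)$ of size $s$. Then $E_{z,y}$ meets $Y_0\cup Z$ only in $z$. Thus every minimal hitting set inside $Y_0\cup Z$ contains $Z$, and $\Gamma(G)\ge|Z|\ge n/q$.

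\smallskip\noindent\emph{The graph $G_0$ is $K_k$-free.}
Then so is $G_1$. Let $Y$ be a minimal hitting set of $\mathcal H$, and put $Y_0=Y\cap U$. As $Y_0$ meets every $T_j$, event (A) gives $|Y_0|>t$. Fix $H\subseteq Y_0$ with $|H|=t$, and assign a private hyperedge to each element of $Y\setminus H$.

Fewer than $18t$ elements are assigned a hyperedge $T_j$. Otherwise, take $9t$ of them. They lie in $U$, and they avoid the private hyperedges $T_j$ of $9t$ further elements, contrary to (B).

An assigned hyperedge $E_{z,y}$ is disjoint from $H$, so $\chi_z(H)\subseteq y$. By (C), fewer than $t$ values of $z$ occur. We claim that each of them serves at most $s+1$ elements. If $z\in Y$, then $E_{z,y}$ can only be private for $z$. If $z\notin Y$ and $E_{z,y}$ is private for $e\in Y_0$, then $\chi_z(Y_0\setminus\{e\})\subseteq y$ and $\chi_z(e)\notin y$. So $Y_0$ receives at most $s+1$ colours under $\chi_z$, and $e$ is the only element of $Y_0$ of its colour. This proves the claim.

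Altogether,
$$|Y|\le t+18t+(s+1)t\le3k^2t\le36k^4\log n/\log q,$$
and Lemma~\ref{lem:cobip} gives the same bound for $\Gamma(G)$.
\end{prf}

Taking $q$ to depend only on $k$ yields a gap between a linear and a logarithmic value.

\begin{corollary}\label{cor:gap}
Assume {\rm (H)}. There is no computable $f$ and no randomised algorithm that, given $q$ and a co-bipartite graph $G$ of order $n$ with $n/q\ge\log n$, distinguishes $\Gamma(G)\ge n/q$ from $\Gamma(G)<\log n$ in time $f(q)n^{O(1)}$.
\end{corollary}

\begin{prf}
Given an instance $(G_0,k)$ of \CL, let $q=\max\{c(k),2^{37k^4}\}$. Add isolated vertices until $\nu$ is a power of $2^k$ and $n=4\nu^4$ satisfies $n/q\ge\log n$. Then apply Theorem~\ref{thm:gap}.
\end{prf}

\subsection{Approximation}

For the matching upper bounds, we apply the partitioning method for hereditary properties \cite{Hal} to admissible sets.

\begin{theorem}\label{thm:alg}
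Let $G$ be a graph of order $n$.
\begin{enumerate}
\item For every $r\ge1$, an $r$-approximate solution to \UD can be found in time $O^*(2^{n/r})$.
\item If $j,q$ are positive integers and $\Gamma(G)\ge\max\{j,n/q\}$, then a minimal dominating set of size at least $j$ can be found in time $O^*((\mathrm eq)^j)$.
\end{enumerate}
\end{theorem}

\begin{prf}
Arrange the vertices cyclically, and for $w\le n$ consider the $n$ intervals of $w$ consecutive vertices. Each vertex lies in $w$ of them. By Lemma~\ref{lem:adm} and averaging, some interval contains at least $\Gamma(G)w/n$ vertices all of whose subsets are admissible.

For the first claim, take $w=\lceil n/r\rceil$, test all subsets of all intervals, and apply Lemma~\ref{lem:adm} to the largest admissible one. For the second, take $w=\min\{n,qj\}$. Then $\Gamma(G)w/n\ge j$, and it suffices to test the $\binom wj\le(\mathrm eq)^j$ subsets of size $j$ of each interval.
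\end{prf}

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$, \UD can be approximated within $\max\{1,\varepsilon n/\log n\}$ in time $n^{1/\varepsilon+O(1)}$. Under {\rm (H)}, no randomised polynomial-time algorithm approximates it within $o(n/\log n)$, even on co-bipartite graphs.
\end{theorem}

\begin{prf}
The first claim is a case of Theorem~\ref{thm:alg}. Suppose that a randomised polynomial-time algorithm has ratio at most $n/(g(n)\log n)$, where $g$ is computable, non-decreasing and unbounded. Given $(G,q)$ as in Corollary~\ref{cor:gap}, compute $n_0$ with $g(n_0)\ge q$. If $n<n_0$, find $\Gamma(G)$ by exhaustive search. Otherwise run the algorithm. If $\Gamma(G)\ge n/q$, it returns a solution of size at least $\log n$ with probability at least $2/3$. If $\Gamma(G)<\log n$, it never does. This contradicts Corollary~\ref{cor:gap}.
\end{prf}

The algorithm is optimal in a stronger sense, namely at every vanishing density of the optimum.

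\begin{theorem}\label{thm:range}
Let $q(n)$ and $\kappa(n)$ be integer functions, computable in time $n^{O(1)}$, such that $q=\omega(1)$ and $1\le\kappa<n/q$ for large $n$. Consider the problem of distinguishing $\Gamma(G)\ge n/q$ from $\Gamma(G)\le\kappa$.
\begin{enumerate}
\item If $\kappa=O(\log n/\log q)$, it can be solved in polynomial time.
\item If $\kappa=\omega(\log n/\log q)$ and {\rm (H)} holds, it cannot be solved in randomised polynomial time, even on co-bipartite graphs.
\end{enumerate}
\end{theorem}

\begin{prf}
In the first case, use the second part of Theorem~\ref{thm:alg} with $j=\kappa+1$. In the second case, $q(n)\ge c(k)$ and $\kappa(n)\ge36k^4\log n/\log q(n)$ hold as soon as $n$ exceeds a computable function of $k$. So we can pad an instance of \CL with isolated vertices and apply Theorem~\ref{thm:gap} with $q=q(n)$.
\end{prf}

The bound $n^{1-\varepsilon}$ in \cite{Baz15} only assumes P${}\ne{}$NP. The next statement explains why we assume more: deriving the lower bound of Theorem~\ref{thm:main} from P${}\ne{}$NP would prove that P${}\ne{}$NP implies FPT${}\ne{}$W[3].

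\begin{proposition}\label{prop:conv}
If {\rm FPT${}={}$W[3]}, then \UD has a polynomial-time $o(n/\log n)$-approximation.
\end{proposition}

For the complementary problem, the factor $4$ of \cite{Baz15} can be halved by comparing the optimum directly with a matching. Matchings play a similar role in the kernel for the complement of upper irredundance in \cite{BR}.

\begin{theorem}\label{thm:co}
\CUD has a polynomial-time $2$-approximation. If it has a polynomial-time $\rho$-approximation, then \MVC has a polynomial-time $(\rho+\varepsilon)$-approximation for every $\varepsilon>0$.
\end{theorem}

\begin{prf}
We use the partition of \cite{Baz15}. For a minimal dominating set $D$, let $I$ be the set of isolated vertices of $G[D]$ and let $F=D\setminus I$. Let $P\subseteq V\setminus D$ contain one private neighbour of each vertex of $F$, and put $O=V\setminus(D\cup P)$. All neighbours of $I$ lie in $O$.

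Give weight $0$ to the vertices of $I$, weight $1/2$ to those of $F\cup P$, and weight $1$ to those of $O$. The ends of every edge have total weight at least $1$, and the sum of all weights is $|P|+|O|=n-|D|$. So every matching has at most $n-\Gamma(G)$ edges. Take a maximal matching and extend its uncovered vertices to a maximal independent set. This is a minimal dominating set that omits at most $2(n-\Gamma(G))$ vertices.

Now let $G_0$ have order $\nu$ and vertex cover number $\tau\ge1$. Form $G$ by replacing each vertex with $b=\lceil\nu/\varepsilon\rceil$ non-adjacent copies, joining all copies of adjacent vertices. Then $b\nu-\Gamma(G)\le b\nu-\alpha(G)=b\tau$, so a $\rho$-approximation yields $D$ with $b\nu-|D|\le\rho b\tau$. Two copies of a vertex have the same neighbours and so cannot both lie in $F$. Hence $|I|\ge|D|-\nu$. The vertices of $G_0$ without a copy in $I$ form a vertex cover of size at most $\nu-|I|/b\le\rho\tau+\nu/b\le(\rho+\varepsilon)\tau$.
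\end{prf}

The factor $2$ is therefore optimal under the Unique Games Conjecture, which makes it NP-hard to approximate \MVC within any constant below $2$ \cite{KR}. The recent preprint \cite{OAI} states this NP-hardness without the conjecture.

\section{Graphs of bounded degree}

In a graph of maximum degree $\Delta$, any minimal dominating set is a $(\Delta+1)$-approximation. In view of Theorem~\ref{thm:main}, and of the $o(\Delta)$-approximation for \MIS \cite{Halp}, one might expect to save a logarithmic factor. In fact, only a constant factor can be saved.

\begin{theorem}\label{thm:deg}
Let $\Delta$ be a sufficiently large constant. Unless {\rm NP${}\subseteq{}$BPP}, \UD has no randomised polynomial-time $\Delta/400$-approximation on graphs of maximum degree at most $\Delta$.
\end{theorem}

The proof is a reduction from linear equations modulo $2$. As in (\ref{eq:reward}), a vertex $z$ is rewarded only if the solution is unambiguous on the variables that $z$ inspects. The equations are bundled into groups, and one violated equation cancels all rewards of its group.

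\section{Discussions and open problems}

The best polynomial-time ratio for \UD has order $n/\log n$ in general and order $\Delta$ for bounded degree. Both lower bounds use randomised reductions, and we have not been able to remove the randomness. For constant $q$, event (C) in the proof of Theorem~\ref{thm:gap} is a bipartite Ramsey property with logarithmic parameters, so an explicit version of this particular reduction looks difficult. The following questions remain open.
\begin{itemize}
\item Does the lower bound of Theorem~\ref{thm:main} follow from FPT${}\ne{}$W[1]?
\item Can W[3] be replaced by W[1] in Proposition~\ref{prop:conv}?
\item Theorem~\ref{thm:range} does not cover constant $q$. Can a solution of size $\omega(\log n)$ be found in polynomial time in that case?
\item What is the best constant in the ratio $\Theta(\Delta)$?
\end{itemize}

\appendix
\section{Omitted Proofs}

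\subsection{Proof of Lemma~\ref{lem:lift}}

Put $p=\nu^{-1/k}$. A clique of $G_1$ projects to a clique of the same size in $G_0$. Conversely, fix a clique $v_1,\dots,v_k$ of $G_0$ and choose pairwise adjacent copies of its vertices one at a time. When copies of $v_1,\dots,v_i$ have been chosen, no edge at a copy of $v_{i+1}$ has been inspected yet. Each of these $\nu$ copies is adjacent to all chosen vertices independently with probability $p^i\ge p^{k-1}$. So the step fails with probability at most $\exp(-\nu p^{k-1})=\exp(-\nu^{1/k})$.

For $1\le h\le\nu^{1/(4k)}$ we have $h^2p\le\nu^{-1/(2k)}$. The probability that some $h$ vertices span at least $6kh$ edges is therefore at most
$$\nu^{2h}(h^2p)^{6kh}\le\nu^{-h}.$$
The sum of these bounds is at most $2/\nu$. \qed

\subsection{Proof of Lemma~\ref{lem:sample}}

Write $x|\ell$ for the prefix of length $\ell$ of a binary string $x$. A \emph{record} is a tuple $(\lambda,\ell,\Pi,Q)$ in which
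\begin{itemize}
\item $\lambda$ and $\ell$ are positive integers,
\item $\Pi$ is a set of at most $2d$ binary strings, and
\item $Q$ is a $K_{k-1}$-free graph whose vertices are at most $2d$ binary strings of length $\ell$.
\end{itemize}
Encode a record by writing all numbers, cardinalities and string lengths in unary, the strings bit by bit, and $Q$ as an adjacency matrix. This gives a prefix-free code in which a record has length
\begin{equation}\label{eq:length}
O\Bigl(\lambda+d\ell+d^2+\sum_{\pi\in\Pi}|\pi|\Bigr).
\end{equation}
Let $C(d)=C_0d^6$, where $C_0$ is a sufficiently large absolute integer.

\paragraph{The algorithm.}
Every vertex $v$ of $G_1$ independently draws two uniformly random strings of length $C(d)h$. The first is its \emph{name} $x_v$. If the second begins with the code of a record, then this is the record $(\lambda_v,\ell_v,\Pi_v,Q_v)$ of $v$. Note that then $\ell_v\le|x_v|$. For vertices $u,v$ with records, say that $v$ \emph{accepts} $u$ if
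\begin{itemize}
\item[(a)] some string in $\Pi_v$ is a prefix of $x_u$;
\item[(b)] $x_u|\ell_v$ is a vertex of $Q_v$; and
\item[(c)] every $\pi\in\Pi_u$ has length at least $\ell_v$, and if $\pi|\ell_v$ is a vertex of $Q_v$, then it is adjacent to $x_u|\ell_v$ in $Q_v$.
\end{itemize}
The graph $\Phi$ has all vertices of $G_1$. It keeps an edge of $G_1$ if both ends have records and the end with the smaller value of $\lambda$ accepts the other. If the two values are equal, each end has to accept the other. The running time is as claimed.

\paragraph{The output is $K_k$-free.}
Suppose that $\Phi$ has a $k$-clique, and let $v$ be a vertex of it with minimum $\lambda_v$. Then $v$ accepts all other vertices of the clique. Let $u,u'$ be two of these, with $\lambda_u\le\lambda_{u'}$. Since $u$ accepts $u'$, some $\pi\in\Pi_u$ is a prefix of $x_{u'}$. By (c) for $v$ and $u$, this string has length at least $\ell_v$, so $\pi|\ell_v=x_{u'}|\ell_v$. This is a vertex of $Q_v$ by (b), and hence it is adjacent to $x_u|\ell_v$ by (c). As $Q_v$ has no loops, the prefixes of the $k-1$ names are distinct and form a clique in $Q_v$, a contradiction.

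\paragraph{Records that preserve $H$.}
Let $H$ be a $d$-sparse $K_k$-free subgraph with at most $h$ vertices. Delete its vertices in rounds $1,2,\dots$, each time removing all vertices of current degree at most $2d$. Let $\lambda_v$ be the round in which $v$ is removed. Each round removes at least half of the remaining vertices, so $\sum_v\lambda_v\le2h$. Put
$$N^+(v)=\{u:uv\in E(H),\ \lambda_u\ge\lambda_v\},\qquad B(v)=N^+(v)\cup\bigcup_{u\in N^+(v)}N^+(u).$$
Then $|N^+(v)|\le2d$ and $|B(v)|\le6d^2$.

For the analysis, extend the names to infinite random strings. Let $\ell_v\ge1$ be the least length at which the names of the vertices in $B(v)$ have distinct prefixes. Let $\ell'_u$ be the maximum of $\ell_v$ over all $v$ with $u\in N^+(v)$, or $0$ if there is no such $v$. Put
$$\Pi_v=\{x_u|\ell'_v:u\in N^+(v)\},$$
and let $Q_v$ be the copy of $H[N^+(v)]$ in which $u$ is renamed $x_u|\ell_v$. This graph is $K_{k-1}$-free because $H$ is $K_k$-free. We have thus defined a record for every vertex of $H$.

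We claim that $H\subseteq\Phi$ if the vertices of $H$ draw these records. It suffices to show that $v$ accepts each $u\in N^+(v)$. Conditions (a) and (b) hold by definition. For (c), a string $\pi\in\Pi_u$ has the form $x_{u'}|\ell'_u$ with $u'\in N^+(u)\subseteq B(v)$, and $\ell'_u\ge\ell_v$. If $\pi|\ell_v$ is a vertex of $Q_v$, then $u'\in N^+(v)$ by the choice of $\ell_v$. Since $uu'\in E(H)$, the required edge is present in $Q_v$.

\paragraph{The probability of drawing these records.}
For $i\ge1$ we have $\Pr[\ell_v>i]\le\binom{6d^2}{2}2^{-i}$, so $\mathbb E[\ell_v]\le19d^4$. By Markov's inequality, the names satisfy $\sum_v\ell_v\le38d^4h$ with probability at least $1/2$. Furthermore,
$$\sum_u\sum_{\pi\in\Pi_u}|\pi|\le2d\sum_u\ell'_u\le2d\sum_v|N^+(v)|\,\ell_v\le4d^2\sum_v\ell_v.$$
For such names, (\ref{eq:length}) shows that the codes of the required records have total length $O(d^6h)$. By the choice of $C_0$, this is at most $C(d)h-1$. In particular, all prefixes used lie within the finite names. The second strings are independent of the names and of each other, so they begin with the required codes with probability at least $2^{-(C(d)h-1)}$. Hence $\Pr[H\subseteq\Phi]\ge2^{-C(d)h}$. \qed

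\subsection{Proof of Proposition~\ref{prop:conv}}

Let $w=k\lceil\log n\rceil\le n$. We show how to find a largest admissible subset of a given set $J$ of $w$ vertices in time $f(k)n^{O(1)}$, with $f$ computable. The proof of Theorem~\ref{thm:alg} then gives ratio $n/(k\log n)$ in time of the same form. The proposition follows by letting $k$ grow with $n$ slowly enough that $f(k)=O(n)$.

Split $J$ into equal parts $J_1,\dots,J_k$, and try all choices of the sizes $j_i=|S\cap J_i|$ of the sought set $S$. Their number is $(\lceil\log n\rceil+1)^k$, which is at most $n$ times a computable function of $k$. Introduce a variable $x_T$ for each $i$ and each $T\subseteq J_i$ with $|T|=j_i$, keeping the variables of different parts distinct. There are at most $2kn$ variables. Consider the formula
$$\bigwedge_{i\in[k]}\ \bigvee_{T\subseteq J_i,\,|T|=j_i}x_T\quad\wedge\quad\bigwedge_{u\in V}\ \bigvee_{v\in N[u]}\ \bigwedge_{|N[v]\cap(T\cup T')|\ge2}(\neg x_T\vee\neg x_{T'}),$$
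where the last conjunction ranges over pairs of not necessarily distinct variables. A satisfying assignment of weight $k$ selects exactly one set from each part, and the second half of the formula says that the union of these sets is admissible. The formula has polynomial size, constant depth and weft three, so deciding whether it has such an assignment is in W[3]. If FPT${}={}$W[3], we can decide this in fixed-parameter time, and we find an assignment by fixing variables one at a time. \qed

\subsection{Proof of Theorem~\ref{thm:deg}}

Put $b=\lfloor(\Delta-3)/8\rfloor$ and $\varepsilon=1/(200b)$. Consider a system of $m$ linear equations modulo $2$, each with three distinct variables. H{\aa}stad \cite{Has} proved that it is NP-hard to distinguish whether some assignment satisfies at least a $(1-\varepsilon)$-fraction of the equations, or none satisfies more than a $(1/2+\varepsilon)$-fraction. By repeating the system, we may assume that $m$ is large.

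\paragraph{Sampling.}
We reduce degrees in the manner of Trevisan \cite{Tre}. A variable with $d$ occurrences gets $d$ copies, which gives $3m$ copies in total. A \emph{random equation} is obtained by choosing an equation uniformly and replacing each of its variables independently by a uniformly random copy. It contains a given copy with probability $1/m$.

Draw $m$ \emph{groups} of $b$ random equations each, all independently. Discard every group that uses a copy occurring in more than $2b$ of the drawn equations. Given one drawn equation and one of its copies, the number of other equations containing this copy is binomial with mean at most $b$. By the Chernoff bound, it reaches $2b$ with probability at most $\exp(-b/3)$. So a group is discarded with probability at most $3b\exp(-b/3)\le1/200$.

\paragraph{The graph.}
For each copy $x$, create two adjacent \emph{literal} vertices $x^0$ and $x^1$. For each retained group $g$, create two cliques.
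\begin{itemize}
\item The clique $A_g$ has a vertex $z_e$ for each of the $b$ equations $e$ of $g$, and one further vertex that has no neighbour outside $A_g$.
\item The clique $B_g$ has a vertex $(e,y)$ for each equation $e$ of $g$ and each assignment $y$ to the three copies in $e$.
\end{itemize}
Join $(e,y)$ to $x^{1-y(x)}$ for each copy $x$ in $e$. Join it also to $z_e$ if $y$ satisfies $e$. The resulting graph $G$ has maximum degree at most $8b+3\le\Delta$.

\paragraph{Almost satisfiable systems.}
Fix an assignment that violates at most an $\varepsilon$-fraction of the equations, and let $\sigma$ be the induced assignment to the copies. Call a group \emph{good} if it is retained and $\sigma$ satisfies all its equations. A group fails to be good with probability at most $1/200+\varepsilon b=1/100$. By Markov's inequality, at least $m/2$ groups are good with probability at least $49/50$.

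Take all literals $x^{\sigma(x)}$, all vertices $z_e$ of good groups, and one vertex from each clique of every other retained group. This set is dominating. For $e$ in a good group, its only vertex that dominates $(e,\sigma|_e)$ is $z_e$. Every minimal dominating subset therefore keeps all these $z_e$, and $\Gamma(G)\ge bm/2$.

\paragraph{Far from satisfiable systems.}
Let $\sigma$ be a partial assignment to the copies. We say that it satisfies or violates an equation only if it is defined on all three copies. Let $p_+$ and $p_-$ be the probabilities that $\sigma$ satisfies and violates a random equation, respectively.

Let each original variable independently take the value of a uniformly random copy of itself, or a random bit if $\sigma$ is undefined on that copy. The expected fraction of satisfied equations is $p_++(1-p_+-p_-)/2$. As this is at most $1/2+\varepsilon$, we get $p_+-p_-\le2\varepsilon$.

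Define the \emph{gain} of a group as $0$ if $\sigma$ violates one of its equations, and otherwise as the number of its equations that $\sigma$ satisfies. Giving satisfied, violated and remaining equations the factors $2$, $0$ and $1$, we see that
$$\mathbb E\bigl[2^{\mathrm{gain}}\bigr]\le1+(1+p_+-p_-)^b\le1+\exp(2\varepsilon b)\le3.$$
So the total gain of all $m$ groups reaches $7m$ with probability at most $3^m2^{-7m}$. There are $27^m$ partial assignments. With probability at least $1-(81/128)^m$, each of them has total gain below $7m$, and we assume that this is the case.

Let $D$ be a minimal dominating set of $G$. Leave $\sigma(x)$ undefined if $x^0,x^1\in D$, and otherwise choose $\sigma(x)$ such that $x^{1-\sigma(x)}\notin D$. We count the vertices of $D$ by type. At most $6m$ of them are literals.

The set $D$ meets each $A_g$, because of the further vertex of that clique. Hence, if $|D\cap B_g|\ge2$, the private neighbours of the vertices of $D\cap B_g$ are literals. Thus $D$ has at most $m+6m$ vertices in the cliques $B_g$ altogether.

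Suppose that $|D\cap A_g|\ge2$. Then each vertex of $D\cap A_g$ is some $z_e$ with a private neighbour $(e,y)$. It follows that $D\cap B_g=\emptyset$, and that $\sigma$ is defined on the three copies of each such $e$. No equation $e'$ of $g$ is violated by $\sigma$, since $(e',\sigma|_{e'})$ would then be undominated. So $|D\cap A_g|$ is at most the gain of $g$. Thus $D$ has at most $m+7m$ vertices in the cliques $A_g$ altogether.

We conclude that $\Gamma(G)\le21m$. The two cases differ by a factor of at least $b/42$, which exceeds $\Delta/400$ for large $\Delta$. \qed

\end{document}
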